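# A short proof of the Khan–Young bound for the second moment of symmetric-square L-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Lindelöf-on-average bound for the second moment of $L(\mathrm{sym}^2u_j,\frac12+iU)$ over spectral windows of length $T^{1/5}$. The earlier proofs end with Heath-Brown's large sieve for quadratic characters. Ours uses the classical large sieve for Farey fractions, and needs no evaluation of character sums and no stationary-phase expansion.

## 1. Introduction

Let $\{u_j\}$ be an orthonormal basis of Hecke–Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$, with Laplace eigenvalues $\frac14+t_j^2$, where $t_j>0$, and real Hecke eigenvalues $\lambda_j(n)$. Write $e(x)=e^{2\pi ix}$ and
$$u_j(x+iy)=\sqrt y\sum_{n\ne0}\rho_j(n)K_{it_j}(2\pi|n|y)e(nx),\qquad \alpha_j=\frac{|\rho_j(1)|^2}{\cosh\pi t_j},$$
$$L(\mathrm{sym}^2u_j,s)=\zeta(2s)\sum_{n\ge1}\lambda_j(n^2)n^{-s}.$$

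Khan and Young [KY, Theorem 1.3] proved that
$$\sum_{T<t_j\le T+G}\alpha_j\,|L(\mathrm{sym}^2u_j,\tfrac12+iU)|^2\ll T^{1+\varepsilon}G\qquad(G\ge T^{1/5+\varepsilon},\ \ 0\le U\ll T^\varepsilon).\tag{1}$$
Here $G\le T$ is understood and, as in [KY], $\varepsilon$ is arbitrarily small and may change between occurrences. The weights are immaterial in (1), since $\alpha_j=t_j^{o(1)}$.

Earlier, Luo and Sarnak [LS] had treated long windows. The exponent $1/3$ was reached by Lam [L] for holomorphic forms and by Tang and Xu [TX]. Frolenkov [F] gave a second proof of (1), written out for $U=0$. The exponent $1/5$ remains the record (see [BF, §1]).

**Theorem 1.** *For $T\ge2$, $T^{1/5}\le G\le T$ and all real $U$,*
$$\sum_{T<t_j\le T+G}\alpha_j\,|L(\mathrm{sym}^2u_j,\tfrac12+iU)|^2\ll(1+|U|)^{31}\,TG\,(\log T)^6,$$
*with an absolute implied constant.*

This contains (1). It does not improve the exponent $1/5$, but for bounded $U$ it replaces $T^\varepsilon$ by a power of $\log T$. The exponents $31$ and $6$ are not optimized.

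### What is new

The main novelty is the proof. The two known proofs run as follows.

* Khan and Young apply the Kuznetsov formula at level $16$ and Poisson summation. They evaluate the resulting character sum case by case and expand the integrals by stationary phase. They then analyse a multiple Dirichlet series, apply the functional equation of quadratic Dirichlet $L$-functions, and finish with Heath-Brown's quadratic large sieve [HB].
* Frolenkov uses an exact formula for the twisted first moment, asymptotics of hypergeometric functions, the Conrey–Iwaniec subconvexity bound, three Voronoi formulas for Zagier's $L$-series, and again [HB].

We keep the opening of Khan and Young, now at level one. We also keep their idea of a third Poisson summation in the modulus $c$, after rescaling $c$ by the product of the dual variables [KY, §1.3]. Two observations replace the rest.

1. **The character sum need not be evaluated.** Its terms are entries of the matrix by which two theta functions transform. This matrix is multiplicative, so the terms split into products of bounded functions of two Farey fractions (Lemma 3). The classical large sieve then suffices.
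2. **The integrals need not be expanded.** Together they form one four-dimensional integral whose phase is a linear function plus a monomial, up to a small perturbation. One second-derivative test bounds it.

Quadratic characters never appear, and Kloosterman sums are only bounded trivially.

### Results used

Besides Poisson summation and Stirling's formula, we use three classical facts.

**Functional equation** [GJ]. Put $\Gamma_j(s)=\pi^{-3s/2}\Gamma(\frac s2)\Gamma(\frac s2+it_j)\Gamma(\frac s2-it_j)$. Then $\Lambda_j(s)=\Gamma_j(s)L(\mathrm{sym}^2u_j,s)$ is entire and bounded in vertical strips, and $\Lambda_j(s)=\Lambda_j(1-s)$.

**Kuznetsov's formula** [M, Theorem 2.2]. Let $h$ be even, and holomorphic and rapidly decreasing in $|\operatorname{Im}t|\le\frac34$. Put $\phi(t)=t\tanh(\pi t)h(t)$ and $d_t(n)=\sum_{ab=n}(a/b)^{it}$. For $m,n\ge1$,
$$\sum_j\alpha_j\lambda_j(m)\lambda_j(n)h(t_j)+\frac1\pi\int_{\mathbb R}\frac{d_t(m)d_t(n)h(t)}{|\zeta(1+2it)|^2}dt=\frac{1_{m=n}}{\pi^2}\int_{\mathbb R}\phi+\sum_{c\ge1}\frac{S(m,n;c)}cH\Big(\frac{4\pi\sqrt{mn}}c\Big),$$
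where
$$H(x)=\frac{2i}\pi\int_{\mathbb R}J_{2it}(x)\frac{t\,h(t)}{\cosh\pi t}dt=\frac2{\pi^2}\int_{\mathbb R}\cos(x\cosh v)\int_{\mathbb R}\phi(t)e^{2itv}dt\,dv.\tag2$$
The second form comes from the Mehler–Sonine integral
$$J_{2it}(x)-J_{-2it}(x)=-\frac{2i}\pi\sinh(\pi t)\int_{\mathbb R}\cos(x\cosh v)e^{2itv}dv.$$

**The large sieve**, in dual form [IK, Chapter 7]. Let $\mathcal F=\mathbb Q\cap[0,1)$, and let $\operatorname{den}\xi$ denote the denominator of $\xi$. Suppose $D\ge1$ and $|b_\xi|\le1$. If $q$ runs over the points of a translate of $\mathbb Z$ in an interval of length $Q$, then
$$\sum_q\Big|\sum_{\xi\in\mathcal F,\ \operatorname{den}\xi\le D}b_\xi\,e(q\xi)\Big|^2\ll(Q+D^2)D^2.\tag3$$

**Notation.** We write $\widehat F(y)=\int F(x)e(-xy)dx$. The norm $\|W\|_r$ is the largest sup-norm of a derivative of $W$ of order at most $r$. We fix a smooth $\omega\ge0$, supported in $[\frac12,2]$, with $\sum_{N=1,2,4,\dots}\omega(x/N)=1$ for $x\ge1$.

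## 2. Reduction to smooth sums

**Proposition 2.** *Let $T$ be large, $G=T^{1/5}$, $N\ge1$ and $Z=1+N/T$. For smooth $w$ supported in $[\frac12,2]$, put $S_j(N,w)=\sum_n\lambda_j(n^2)w(n/N)$. Then*
$$\sum_{T<t_j\le T+G}\alpha_j|S_j(N,w)|^2\ll\|w\|_8^2\,Z^9\,TGN.$$

*Proof of Theorem 1, assuming Proposition 2.* For bounded $T$ the convexity bound suffices, so let $T$ be large. Covering a longer window by short ones, we may take $G=T^{1/5}$.

Let $s=\frac12+iU$, so that $1-s=\bar s$. The functional equation and the residue theorem give
$$\Lambda_j(s)=2\operatorname{Re}\frac1{2\pi i}\int_{(5)}\Lambda_j(s+z)e^{z^2}\frac{dz}z.$$
Put $w_z(x)=\omega(x)x^{-s-z}$, and insert
$$L(\mathrm{sym}^2u_j,s+z)=\zeta(2s+2z)\sum_{N=1,2,4,\dots}N^{-s-z}S_j(N,w_z).$$
Integrate the $N$-th term on the line $\operatorname{Re}z=\sigma_N$, where $\sigma_N=1/\log T$ for $N\le T$ and $\sigma_N=5$ for $N>T$. No pole is crossed. On these lines we have
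$$\frac{\zeta(2s+2z)}z\ll\log^2T,\qquad\frac{\Gamma_j(s+z)}{\Gamma_j(s)}\ll T^{\sigma_N}(1+|U|)^{15/2}e^{3|z|},$$
the latter by Stirling's formula. Therefore
$$L(\mathrm{sym}^2u_j,s)\ll(1+|U|)^{15/2}\log^2T\sum_N\frac{(T/N)^{\sigma_N}}{\sqrt N}\int_{(\sigma_N)}|S_j(N,w_z)|\,e^{-|z|}|dz|.$$
Now apply Minkowski's inequality and Proposition 2, with $\|w_z\|_8\ll(1+|U|+|z|)^8$. The square root of the moment is
$$\ll(1+|U|)^{31/2}\sqrt{TG}\,\log^2T\sum_N(T/N)^{\sigma_N}(1+N/T)^{9/2},$$
and the last sum is $O(\log T)$. ∎

## 3. A summation formula

The character sum that will arise is
$$\mathcal T_c(k,l)=\sum_{m,n\bmod c}S(m^2,n^2;c)\,e\Big(-\frac{2mn+km+ln}c\Big).$$

**Lemma 3.** *There are numbers $A_\mu(\xi)$ and $B_{\mu,\delta}(\xi)$ of modulus at most $1$, indexed by $\mu\in\{0,1\}$, $\delta\in\mathbb N$ and $\xi\in\mathcal F$, with the following property. For all $k,l\ge1$ and $F\in C_c^\infty(0,\infty)$,*
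$$\begin{aligned}&\sum_{c\ge1}\frac{\mathcal T_c(k,l)}{c^{3/2}}e\Big(-\frac{kl}{4c}\Big)F\Big(\frac c{kl}\Big)\\&\quad=(1+i)\sum_{\delta\mid(k,l)}\delta^2\sum_{\mu=0,1}\ \sum_{q\in\mathbb Z-\mu/4}\widehat F(\delta^2q)\sum_{\operatorname{den}\xi=l/\delta}A_\mu(\xi)e(q\xi)\sum_{\operatorname{den}\xi'=k/\delta}B_{\mu,\delta}(\xi')e(q\xi').\end{aligned}$$

The lemma was suggested by Nelson's observation [N] that $|\theta|^2$ is built from Eisenstein series. Part (a) of the proof is the classical theta transformation law (cf. [Sh, §1]).

*Proof.* **(a) The theta matrix.** Let $E=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb Z)$ with $c>0$, put
$$R(\gamma)_{\mu\nu}=(2ic)^{-1/2}\sum_{\substack{r\bmod2c\\r\equiv\mu\ (2)}}e\Big(\frac{ar^2-2r\nu+d\nu^2}{4c}\Big).$$
All square roots are principal. The substitution $(r,\nu)\mapsto(r+2d,\nu+2)$ shows that only the parity of $\nu$ matters.

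We have $|R(\gamma)_{\mu\nu}|\le1$. Indeed, up to a phase the sum has the form $\sum_{r\bmod c}e((ar^2+mr)/c)$. Its squared modulus is at most $c\cdot\#\{h\bmod c:2ah\equiv0\}\le2c$.

For $\operatorname{Im}\tau>0$ and $\mu=0,1$, let $\theta_\mu(\tau)=\sum_{m\equiv\mu\,(2)}e(m^2\tau/4)$. Put $J=c\tau+d$, so that $\gamma\tau=a/c-1/(cJ)$. Poisson summation for a Gaussian gives
$$\sum_{m\equiv r\ (2c)}e\Big(-\frac{m^2}{4cJ}\Big)=\Big(\frac J{2ic}\Big)^{1/2}\sum_{\nu\in\mathbb Z}e\Big(\frac{\nu^2J-2r\nu}{4c}\Big).$$
Multiplying by $e(ar^2/4c)$ and summing over $r$, we get
$$\theta_\mu(\gamma\tau)=(c\tau+d)^{1/2}\sum_{\nu=0,1}R(\gamma)_{\mu\nu}\theta_\nu(\tau).$$
Also $\theta_\mu(\tau+n)=i^{\mu n}\theta_\mu(\tau)$, and $\theta_0,\theta_1$ are linearly independent. So if $\gamma_1$, $\gamma_2$ and $\gamma=\gamma_1E^n\gamma_2$ all have positive lower-left entries, then
$$R(\gamma)_{0\nu}=\sum_{\mu=0,1}R(\gamma_1)_{0\mu}\,i^{\mu n}\,R(\gamma_2)_{\mu\nu}.\tag4$$
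No sign intervenes, because the square roots of the three automorphy factors all have argument in $(0,\pi/2)$.

**(b) The sum $\mathcal T_c$ in terms of $R$.** Write $S(m^2,n^2;c)=\sum_{ad\equiv1\,(c)}e((am^2+dn^2)/c)$, and substitute $m=r+dn$. Then $am^2-2mn+dn^2\equiv ar^2 \pmod c$. The sum over $n$ forces
$$p:=(dk+l)/c\in\mathbb Z,$$
and the sum over $r$ is
$$\sum_{r\bmod c}e\Big(\frac{ar^2-kr}c\Big)=(2ic)^{1/2}e\Big(-\frac{dk^2}{4c}\Big)R(\gamma)_{0k}.$$
Hence
$$\frac{\mathcal T_c(k,l)}{c^{3/2}}e\Big(-\frac{kl}{4c}\Big)=(1+i)\sum_\gamma i^{-kp}R(\gamma)_{0k}.\tag5$$
Here $\gamma$ runs over any representatives of the double cosets $\langle E\rangle\gamma\langle E\rangle$ with lower-left entry $c$ and $p\in\mathbb Z$.

**(c) Factoring $\gamma$.** We look for factorizations $\gamma=\gamma_1\gamma_2$ in $\mathrm{SL}_2(\mathbb Z)$ whose factors have lower-left entries $l/\delta$ and $k/\delta$ respectively, for some $\delta\in\mathbb N$. If $\gamma_2$ has bottom row $(c_2,d_2)$, then $\gamma\gamma_2^{-1}$ has lower-left entry $cd_2-dc_2$. So the requirement is exactly
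$$(\delta c_2,\delta d_2)=(k,p).$$
Thus such a factorization exists if and only if $p\in\mathbb Z$. In that case $\delta=\gcd(k,p)$, and the factorization is unique up to $(\gamma_1,\gamma_2)\mapsto(\gamma_1E^{-n},E^n\gamma_2)$.

For each $\xi\in\mathcal F$, fix two matrices with positive lower-left entry: $\gamma_\xi$ with $d/c=\xi$, and $\gamma'_\xi$ with $a/c=\xi$. Each of these two families represents every double coset with positive lower-left entry exactly once.

It follows that, as $c\ge1$ varies, the double cosets in (5) are represented exactly once by the products
$$\gamma=\gamma_\xi E^n\gamma'_{\xi'},\qquad\delta\mid(k,l),\quad\operatorname{den}\xi=l/\delta,\quad\operatorname{den}\xi'=k/\delta,\quad n\in\mathbb Z,$$
that have $c>0$. Multiplying out gives
$$\frac c{kl}=\frac{\xi+\xi'+n}{\delta^2}.$$
Let $(c_2,d_2)$ be the bottom row of $\gamma'_{\xi'}$, and define
$$A_\mu(\xi)=R(\gamma_\xi)_{0\mu},\qquad B_{\mu,\delta}(\xi')=i^{-\delta^2c_2d_2}R(\gamma'_{\xi'})_{\mu,\delta c_2}.$$
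By (4), the summand in (5) equals $\sum_\mu i^{\mu n}A_\mu(\xi)B_{\mu,\delta}(\xi')$. The condition $c>0$ is enforced by the support of $F$. Finally, Poisson summation gives
$$\sum_{n\in\mathbb Z}i^{\mu n}F\Big(\frac{\xi+\xi'+n}{\delta^2}\Big)=\delta^2\sum_{q\in\mathbb Z-\mu/4}\widehat F(\delta^2q)\,e(q\xi)e(q\xi').\qquad∎$$

## 4. Two standard bounds for integrals

Let $W$ be smooth and compactly supported, and let $f$ be smooth and real. Suppose that on the support of $W$ we have $\nabla f\ne0$, and that the derivatives of $f$ of orders $2,\dots,r+1$ are $O(|\nabla f|)$ there. Integrating by parts $r$ times gives
$$\int W(z)e(f(z))dz\ll\|W\|_r\int_{\operatorname{supp}W}|\nabla f(z)|^{-r}dz.\tag6$$

We also need the second-derivative test. We include the usual proof (cf. [SS, Chapter 8]) to show that it is unaffected by linear terms in the phase.

**Lemma 4.** *Let $W$ be smooth and supported in a fixed compact box in $\mathbb R^4$. Let $\Phi$ be smooth and real on that box, with bounded derivatives of orders $2,\dots,7$ and with $|\det\Phi''|\gg1$. Then for all $P>0$,*
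$$\int W(z)e(P\Phi(z))dz\ll\|W\|_5\,P^{-2}.$$

*Proof.* We have $\nabla\Phi(z+h)-\nabla\Phi(z)=\Phi''(z)h+O(|h|^2)$. After a fixed partition of unity, we may assume that this has size $\gg|h|$ whenever $z$ and $z+h$ lie in the support of $W$. The squared modulus of the integral is
$$\iint W(z+h)\overline{W(z)}\,e\big(P\Phi(z+h)-P\Phi(z)\big)\,dz\,dh.$$
By (6) and the trivial bound, the $z$-integral is $\ll\|W\|_5^2(1+P|h|)^{-5}$. Integrating over $h\in\mathbb R^4$ gives $O(\|W\|_5^2P^{-4})$. ∎

## 5. Proof of Proposition 2

We may assume that $w$ is real and $\|w\|_8\le1$.

### Step 1. The Kuznetsov formula

Fix a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[0,1]$, such that $\int\psi(t)e^{2itv}dt$ vanishes for $|v|\ge1$. A multiple of the squared Fourier transform of a narrow even bump function will do. Then $\psi$ is entire and rapidly decreasing in horizontal strips. Take
$$h(t)=\frac tT\coth(\pi t)\Big[\psi\Big(\frac{t-T}G\Big)+\psi\Big(\frac{-t-T}G\Big)\Big].$$
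This function is admissible, nonnegative on $\mathbb R$, and at least $1$ on $[T,T+G]$.

Put $g(v)=\int(1+Gt/T)^2\psi(t)e^{2itv}dt$. It is supported in $[-1,1]$, each of its derivatives is $O(1)$, and $g(-v)=\overline{g(v)}$. Formula (2) becomes
$$H(x)=\frac{4TG}{\pi^2}\operatorname{Re}\int g(Gv)\,e^{2iTv-ix\cosh v}dv.\tag7$$

Apply Kuznetsov's formula to $\sum_j\alpha_jh(t_j)S_j(N,w)^2$, and drop the nonnegative Eisenstein term. The diagonal term is $O(TGN)$. It remains to show that
$$\sum_{C=1,2,4,\dots}\ \sum_{c,m,n}\omega\Big(\frac cC\Big)w\Big(\frac mN\Big)w\Big(\frac nN\Big)\frac{S(m^2,n^2;c)}cH\Big(\frac{4\pi mn}c\Big)\ll Z^9TGN.\tag8$$

For each $C$, set
$$V=\frac{TC}{N^2},\qquad P=TV,\qquad K=NV^2.$$
These will be the sizes of $v$, of the phase, and of the dual variables. Note that $NK/C=P$.

First consider $V>101/G$. Then $x=4\pi mn/c\le32\pi T/V\le TG$. For $0\le x\le TG$, write (7) in the variable $z=Gv$. The phase has derivative $\asymp T/G$ and higher derivatives $O(T/G)$, so (6) gives $H''(x)\ll T^{-5}$. By (2), $H$ is even and $H(0)=\frac2\pi\phi(0)=0$. Hence $H(x)\ll x^2T^{-5}$. All these $C$ together contribute $O(N^6T^{-5})=O(Z^5N)$ to (8).

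From now on $V\le101/G$. Put $\eta(v)=2\cosh v-2=v^2+O(v^4)$. By (7), the $C$-th term of (8) is $4\pi^{-2}TG\operatorname{Re}\mathcal O_C$, where
$$\mathcal O_C=\sum_{c,m,n}\omega\Big(\frac cC\Big)w\Big(\frac mN\Big)w\Big(\frac nN\Big)\frac{S(m^2,n^2;c)}c\,e\Big(-\frac{2mn}c\Big)\int g(Gv)\,e\Big(\frac{Tv}\pi-\frac{mn\,\eta(v)}c\Big)dv.$$
We shall prove
$$\mathcal O_C\ll Z^9N\big(C^{-1}+T^{1/2}V^{5/2}\big).\tag9$$
Summing this over the powers of two $C$ with $V\le101/G$ gives $O\big(Z^9N(1+T^{1/2}G^{-5/2})\big)$. Since $G=T^{1/5}$, that proves (8).

### Step 2. Poisson summation in $m$ and $n$

The definitions give $1\le C\le Z^2P$ and $K\ll NV\le ZP$. Consequently
$$CN^2VP^{-3}\le Z^5N/C,\qquad CN^2VP^{-5}(1+K)^2\ll Z^9N/C.\tag{10}$$
We make two truncations, whose costs are these two quantities.

**Truncating $v$.** Substitute $v=Vz$. The derivative of the phase in $z$ is
$$P\Big(\frac1\pi-2\beta\,\frac{\sinh Vz}V\Big),\qquad\beta=\frac{mnC}{N^2c}\in[\tfrac18,8].$$
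On the support of $g(GVz)$ we have $|Vz|\le1$. There the derivative has size $\gg P(1+|z|)$ unless $z\in[\frac1{100},100]$, and the higher derivatives are $O(P)$.

Fix $\Omega\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac1{100},100]$. Since $GV\ll1$, (6) shows that inserting $\Omega(v/V)$ changes the integral by $O(VP^{-3})$. This changes $\mathcal O_C$ by $O(CN^2VP^{-3})$.

Poisson summation in $m$ and $n$ modulo $c$ turns the modified sum into
$$\sum_c\frac{\omega(c/C)}{c^3}\sum_{k,l\in\mathbb Z}\mathcal T_c(k,l)\,I_c(k,l),$$
where
$$I_c(k,l)=\iiint w\Big(\frac xN\Big)w\Big(\frac yN\Big)g(Gv)\,\Omega\Big(\frac vV\Big)e\Big(\frac{Tv}\pi+\frac{kx+ly-xy\,\eta(v)}c\Big)dx\,dy\,dv.$$

**Truncating $k$ and $l$.** On the support of the integrand, $x\eta(v)$ and $y\eta(v)$ are positive and $\asymp K$. So there is a fixed compact interval $\mathcal I\subset(0,\infty)$ such that $|k-y\eta(v)|\gg K+|k|$ whenever $k/K\notin\mathcal I$. The same holds for $l$ and $x\eta(v)$.

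Integrate by parts five times in $x$ or in $y$, whichever is better, and use $NK/C=P$. This gives
$$I_c(k,l)\ll N^2VP^{-5}\Big(1+\frac{|k|+|l|}K\Big)^{-5}\qquad\text{unless }k/K\text{ and }l/K\text{ both lie in }\mathcal I.$$
Fix $\Omega_1\in C_c^\infty(0,\infty)$ equal to $1$ on $\mathcal I$. Since $|\mathcal T_c(k,l)|\le c^3$, inserting $\Omega_1(k/K)\Omega_1(l/K)$ costs $O(CN^2VP^{-5}(1+K)^2)$.

By (10), we have $\mathcal O_C=\mathcal O'_C+O(Z^9N/C)$, where
$$\mathcal O'_C=\sum_{1\le k,l\ll K}\ \sum_{c\ge1}\frac{\mathcal T_c(k,l)}{c^{3/2}}e\Big(-\frac{kl}{4c}\Big)F_{k,l}\Big(\frac c{kl}\Big)\tag{11}$$
and
$$F_{k,l}(u)=\Omega_1\Big(\frac kK\Big)\Omega_1\Big(\frac lK\Big)\frac{\omega(klu/C)}{(klu)^{3/2}}\,e\Big(\frac1{4u}\Big)I_{klu}(k,l).$$
The sum over $c$ in (11) is the one in Lemma 3.

### Step 3. The Fourier transform of $F_{k,l}$

Put $\kappa=k/K$, $\kappa'=l/K$ and $Y=C/K^2=1/(PV^2)$. In the fourfold integral $\widehat F_{k,l}(\lambda)$, substitute
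$$v=Vz_1,\qquad x=N\kappa'z_2z_4,\qquad y=N\kappa z_3z_4,\qquad u=Yz_4.$$
This gives the exact formula
$$\widehat F_{k,l}(\lambda)=\frac{N^2VY}{C^{3/2}}\int_{\mathbb R^4}W(\kappa,\kappa',z)\,e\big(P\Phi(z)-\lambda Yz_4\big)dz,\tag{12}$$
where
$$\Phi(z)=\frac{z_1}\pi+z_2+z_3-\frac{\eta(Vz_1)}{V^2}z_2z_3z_4+\frac{V^2}{4z_4},$$
$$W=\Omega_1(\kappa)\Omega_1(\kappa')\,g(GVz_1)\Omega(z_1)\,w(\kappa'z_2z_4)\,w(\kappa z_3z_4)\,\omega(\kappa\kappa'z_4)\Big(\frac{z_4}{\kappa\kappa'}\Big)^{1/2}.$$

The phase in (12) does not depend on $k$ or $l$. The weight $W$ is supported in a fixed compact box in $(0,\infty)^6$, and $\|W\|_8\ll1$. Fourier inversion in $\kappa$ and $\kappa'$ therefore gives
$$W(\kappa,\kappa',z)=\iint W_{t,t'}(z)\,e(t\kappa+t'\kappa')\,dt\,dt',\qquad\|W_{t,t'}\|_5\ll(1+|t|+|t'|)^{-3},\tag{13}$$
with every $W_{t,t'}$ supported in a fixed compact box in $(0,\infty)^4$.

On that box, $\Phi$ is the sum of a linear function, the monomial $-z_1^2z_2z_3z_4$, and a function each of whose derivatives is $O(V^2)$. Since $V\le101T^{-1/5}$ and $T$ is large,
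$$|\det\Phi''(z)|=8z_1^6z_2^2z_3^2z_4^2+O(V^2)\gg1.$$
It follows that for all real $\lambda$,
$$\int W_{t,t'}(z)\,e\big(P\Phi(z)-\lambda Yz_4\big)dz\ll\frac{\|W_{t,t'}\|_5}{(P+|\lambda|Y)^2}.\tag{14}$$
Indeed, if $|\lambda|Y$ exceeds a large constant multiple of $P$, this is (6) with $r=2$. Otherwise it is Lemma 4.

### Step 4. The large sieve

Apply Lemma 3 to (11), and insert (12) and (13). For fixed $\delta$ we have $l=\delta\operatorname{den}\xi$ and $k=\delta\operatorname{den}\xi'$. So $\xi$ and $\xi'$ run independently over the fractions in $\mathcal F$ with denominator at most $D\asymp K/\delta$. Only $\delta$ with $D\ge1$ occur. For fixed $\delta,\mu,t,t'$, put
$$\mathcal A(q)=\sum_{\operatorname{den}\xi\le D}A_\mu(\xi)\,e\Big(\frac{t'\delta\operatorname{den}\xi}K\Big)e(q\xi),\qquad\mathcal B(q)=\sum_{\operatorname{den}\xi'\le D}B_{\mu,\delta}(\xi')\,e\Big(\frac{t\delta\operatorname{den}\xi'}K\Big)e(q\xi').$$
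Both sums have coefficients of modulus at most $1$. By (13) and (14),
$$\mathcal O'_C\ll\frac{N^2VY}{C^{3/2}P^2}\sum_\delta\delta^2\sup_{\mu,t,t'}\ \sum_{q\in\mathbb Z-\mu/4}\frac{|\mathcal A(q)\mathcal B(q)|}{(1+|q|/Q)^2},\qquad Q=\frac P{\delta^2Y}=\frac PC\cdot\frac{K^2}{\delta^2}.$$

Since $C\le Z^2P$, we have $D^2\ll Z^2Q$. Split the $q$-sum into intervals of length $Q$, and apply the Cauchy–Schwarz inequality and (3) on each. The $q$-sum is then $\ll(Q+D^2)D^2\ll Z^2QK^2/\delta^2$. Therefore
$$\mathcal O'_C\ll Z^2\,\frac{N^2VK^2}{C^{3/2}P}\sum_{\delta\ge1}\frac1{\delta^2}\ll Z^2N\,T^{1/2}V^{5/2},$$
where we used $K=NV^2$, $C=N^2V/T$ and $P=TV$. This proves (9), and with it Proposition 2 and Theorem 1. ∎
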